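\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\phitan}{\phi^{\natural}}
\newcommand{\phidiss}{\phi_0^\flat}
\newcommand{\I}{\mathcal{I}_0}
\newcommand{\bl}{\underline{b}}
\newcommand{\bu}{\overline{b}}
\newcommand{\weakone}{\mathcal{S}_{\mathrm{weak},u_L,\eps}}
\newcommand{\weaktwo}{\mathcal{S}_{\mathrm{weak}}}
\newcommand{\wild}{\mathcal{S}}

\title[Short proofs for concave-convex fluxes]{Short Proofs of $L^2$-stability \& Uniqueness under Two Entropy Conditions for Concave-Convex Fluxes}
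\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the three main theorems of J.~Cheng on scalar conservation laws with a concave-convex flux. Stability and uniqueness under two entropy conditions follow by testing an entropy inequality with a truncated potential. This needs no shifts, weights or front tracking, and it removes the strong trace and $BV$ hypotheses. The two $a$-contraction theorems follow from shifts with a continuous velocity that does not depend on the weights. For shocks in the convex region, the contraction holds for all weights and all amplitudes.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction \& main results}
This paper concerns the Cauchy problem
\begin{equation}\label{cl}
u_t+(f(u))_x=0,\qquad u(0,\cdot)=u^0,\qquad t>0,\ x\in\R,
\end{equation}
for solutions with values in an interval $\I=[-M,M]$. The flux $f\in C^2(\R)$ is concave-convex, as $f(u)=u^3$ is:
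\begin{equation}\label{cc}
uf''(u)>0\quad(u\neq0),\qquad \lim_{|u|\to\infty}f'(u)=+\infty.
\end{equation}
Let $\eta$ be a convex entropy with flux $q$, so that $q'=\eta'f'$. A weak solution is \emph{$\eta$-entropic} if
\begin{equation}\label{entropic}
\int_0^\infty\!\!\int_\R\bigl(\psi_t\,\eta(u)+\psi_x\,q(u)\bigr)\diff x\diff t+\int_\R\psi(0,x)\,\eta(u^0)\diff x\geq0
\end{equation}
for every smooth $\psi\ge0$ with compact support in $[0,\infty)\times\R$. By mollification, Lipschitz $\psi$ are allowed too. We write the initial term explicitly; it is also used in \cite{Cheng}, for the maximum principle and for the estimates at $t=0$.

\begin{notation}
From now on $\eta\in C^2(\R)$ is one fixed entropy with $\eta''>0$. The Kru\v{z}kov entropy at level $k$ is $\eta_k(u)=|u-k|$, with flux $\operatorname{sgn}(u-k)(f(u)-f(k))$. We set
\begin{gather*}
\eta(v|b)=\eta(v)-\eta(b)-\eta'(b)(v-b),\qquad
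q(v;b)=q(v)-q(b)-\eta'(b)(f(v)-f(b)),\\
\sigma(b,v)=\frac{f(v)-f(b)}{v-b},\qquad
E(b,v)=q(v)-q(b)-\sigma(b,v)(\eta(v)-\eta(b)),
\end{gather*}
with $\sigma(b,b)=f'(b)$, and define $f(v|b)$ in the same way as $\eta(v|b)$. The letters $c,C$ denote positive constants that may change from line to line.
\end{notation}

On $\I\times\I$, $\eta(v|b)$ is comparable to $|v-b|^2$. For each constant $b$, an $\eta$-entropic solution satisfies \eqref{entropic} for the pair $(\eta(\cdot|b),q(\cdot;b))$ as well. This is the basis of the relative entropy method of Dafermos \cite{Daf79} and DiPerna \cite{DiP}. Leger \cite{Leger} applied the method to shocks of convex scalar laws by letting the shock move with an artificial shift. For systems, shifts are combined with weights in the theory of $a$-contraction \cite{LV,KV,GKV}. Cheng \cite{Cheng} carried this theory over to the fluxes \eqref{cc}, and later to systems whose solutions are assumed to have only Lax shocks \cite{Cheng2}. Our purpose is to reprove the main theorems of \cite{Cheng} by elementary arguments.

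\begin{definition}
A bounded function $u$ has \emph{strong traces} if, for each Lipschitz curve $h$, there are bounded functions $u_\pm(t)$ such that
\[
\lim_{n\to\infty}\int_0^T\sup_{0<y<1/n}|u(t,h(t)\pm y)-u_\pm(t)|\diff t=0\qquad\text{for all }T>0.
\]
\end{definition}

For $b>0$, let $\phitan(b)$ and $\phidiss(b)$ be the solutions $v\neq b$ of $f'(v)=\sigma(b,v)$ and of $E(b,v)=0$, respectively (see Lemma \ref{aux}). That lemma also shows that for $u_L>0$ the Ole\u{\i}nik condition for a shock $(u_L,u_R)$, namely $\sigma(u_L,v)\ge\sigma(u_L,u_R)$ for all $v$ between $u_L$ and $u_R$, is equivalent to
\begin{equation}\label{oleinik}
\phitan(u_L)\le u_R<u_L.
\end{equation}
Given $\eps>0$, let $\weakone$ be the class of $\I$-valued weak solutions that are $\eta$- and $\eta_{\phitan(u_L)}$-entropic, have strong traces, and satisfy
\begin{equation}\label{excluded}
\max\bigl(|u_--\phidiss(u_L)|,\,|u_+-u_L|\bigr)\ge\eps
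\end{equation}
at almost every time along every Lipschitz curve. The first result is \cite[Theorem 1.1]{Cheng}.

\begin{theorem}\label{large}
Let $u_L,u_R\in\I$ satisfy $u_L>0$ and \eqref{oleinik}, and let $\eps>0$. There is $a^*\in(0,1)$ with the following property. For every $u\in\weakone$, $\overline t\ge0$ and $x_0\in\R$ there is a Lipschitz path $h:[\overline t,\infty)\to\R$ with $h(\overline t)=x_0$ such that
\begin{equation}\label{diss}
a_1\bigl(\dot h\,\eta(u_-|u_L)-q(u_-;u_L)\bigr)-a_2\bigl(\dot h\,\eta(u_+|u_R)-q(u_+;u_R)\bigr)\le0
\end{equation}
for almost every $t\geq\overline t$, whenever $a_1,a_2>0$ and $a_2/a_1\le a^*$. For fixed $f,\eta,M$, the number $a^*$ is a continuous function of $(u_L,u_R,\eps)$, up to and including the case $u_R=\phitan(u_L)$.
\end{theorem}

The left side of \eqref{diss} is the usual upper bound for the time derivative of $a_1\int_{-\infty}^{h}\eta(u|u_L)\diff x+a_2\int_h^\infty\eta(u|u_R)\diff x$, so \eqref{diss} expresses the $a$-contraction property.

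Next fix $0<\bl<\bu\le M$. Let $\wild$ be the class of $\I$-valued weak solutions that are $\eta$- and $\eta_{\phitan(\bl)}$-entropic and whose initial value is at least $\phitan(\bl)$. Let $\weaktwo\subset\wild$ consist of those with strong traces.

\begin{theorem}\label{small}
Let $\bl\le u_R<u_L\le\bu$. For every $u\in\weaktwo$, $\overline t\ge0$ and $x_0\in\R$ there is a Lipschitz path $h:[\overline t,\infty)\to\R$, with $h(\overline t)=x_0$ and $|\dot h|\le\max_{\I}|f'|$, along which \eqref{diss} holds almost everywhere for all $a_1,a_2>0$.
\end{theorem}

This contains \cite[Theorem 1.2]{Cheng}, where the shock is small and $a_1/a_2-1$ is comparable to its strength. It also contains \cite[Corollary 1.2]{Cheng}.

We turn to uniqueness. Kru\v{z}kov's theorem \cite{Kru} uses all the entropies $\eta_k$. For convex fluxes one strictly convex entropy suffices, by a theorem of Panov \cite{Panov}; see \cite{DOW,KrV,CC} for other proofs and extensions. For concave-convex fluxes one entropy does not suffice in general, even for data in the convex region \cite[Appendix A]{Cheng}. The last theorem says that two do.

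\begin{theorem}\label{stability}
Let $u^0:\R\to[\bl,\bu]$ be measurable, and let $u$ be the Kru\v{z}kov solution of \eqref{cl}. Suppose that $u_n\in\wild$ have initial values $u_n^0\to u^0$ in $L^2_{\mathrm{loc}}(\R)$. Then $u_n\to u$ in $L^\infty([0,T];L^2(-R,R))$ for all $T,R>0$. In particular, $u$ is the only member of $\wild$ with initial value $u^0$.
\end{theorem}

This contains \cite[Theorems 1.3 and 1.4]{Cheng}, which assume in addition that $u^0\in BV(\R)$ and that the competing solutions have strong traces. The proof in \cite{Cheng} feeds both contraction theorems into a weighted front tracking scheme modeled on \cite{CKV}, and ends by invoking the convex case from \cite{DOW}. Ours uses none of these. Apart from real analysis, the only results we quote are the classical facts on Kru\v{z}kov solutions listed in Section \ref{outline4}.

Several ingredients have earlier sources. The normalized flux $q(v;b)/\eta(v|b)$, its monotonicity in $b$ for convex $f$, and its use as a shift velocity are due to Leger \cite{Leger}. Lowering that velocity by a constant, and the construction in Lemma \ref{shift}, come from Leger \& Vasseur \cite{LV}. Working with the potential, and testing the entropy inequality with a truncation of it, are ideas from the convex theory \cite{Panov,DOW}; see also \cite{LO,CC}. The quantity $D$ in \eqref{D} is the one in Tartar's compensated compactness argument \cite{Tartar}, and the sign of $f(v|b)$ in Lemma \ref{signs} is used for rarefactions in \cite{Cheng}. The passage from affine to smooth comparison functions is the monotonicity and consistency argument familiar from \cite{BS}.

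The simplification has two sources. For Theorem \ref{stability}, we compare the potential only with exact affine solutions, on triangles of determinacy. Then the pointwise sign of $D$ replaces the estimates on averages in \cite{DOW,CC}, and this sign survives the loss of convexity. For Theorems \ref{large} and \ref{small}, we bound the two halves of \eqref{diss} separately. This avoids any study of the set where $a_1\eta(\cdot|u_L)\le a_2\eta(\cdot|u_R)$, which takes up most of the corresponding proofs in \cite{Cheng}.

Sections \ref{sec2}, \ref{sec3} and \ref{sec4} prove Theorems \ref{large}, \ref{small} and \ref{stability}, respectively. A reader interested only in Theorem \ref{stability} needs Lemma \ref{aux}, Section \ref{prelim3} and Section \ref{sec4}.

\section{Dissipation rates for general Ole\u{\i}nik shocks}\label{sec2}
\subsection{Outline of the proof of Theorem \ref{large}}
Define
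\[
F_b(v,\lambda)=q(v;b)-\lambda\,\eta(v|b),\qquad g_b(v)=\frac{q(v;b)}{\eta(v|b)},\qquad g_b(b)=f'(b).
\]
We abbreviate the subscripts $u_L,u_R$ to $L,R$. Then \eqref{diss} reads
\begin{equation}\label{goal}
a_2F_R(u_+,\dot h)\le a_1F_L(u_-,\dot h).
\end{equation}
The shift will solve $\dot h=V(u(t,h))$ in a generalized sense. The next definition lists what is known about the traces along such a curve.

\begin{definition}
Let $V:\I\to\R$ be continuous and $k\in\R$. A triple $(u_-,u_+,\lambda)\in\I^2\times\R$ is \emph{admissible} if:
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} $\lambda$ lies in the closed interval with endpoints $V(u_-)$ and $V(u_+)$;
\item\label{A2} if $u_-\ne u_+$, then $\lambda=\sigma(u_-,u_+)$ and $E(u_-,u_+)\le0$;
\item\label{A3} if $u_+<k<u_-$, then $\sigma(u_-,u_+)\le\sigma(u_-,k)$.
\end{enumerate}
\end{definition}

For Theorem \ref{large} we choose
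\begin{equation}\label{velocity}
k=\phitan(u_L),\qquad V=g_L-\beta,\qquad \beta=\tfrac12\bigl(f'(u_L)-g_R(u_L)\bigr).
\end{equation}
We check in \eqref{beta} that $\beta>0$. Let $\mathcal P$ be the set of parameters $(u_L,u_R,\eps)$ allowed in the theorem. The theorem reduces to two estimates, whose constants are uniform on compact subsets of $\mathcal P$.

\begin{proposition}\label{left}
Admissible triples satisfying \eqref{excluded} obey $F_L(u_-,\lambda)\ge c|u_--u_L|^2$.
\end{proposition}

\begin{proposition}\label{right}
Admissible triples obey $F_R(u_+,\lambda)\le C|u_--u_L|^2$.
\end{proposition}

\subsection{Preliminaries}
\subsubsection{Auxiliary functions}
The following lemma is classical \cite{LeFloch}; we include its proof.

\begin{lemma}\label{aux}
Let $b>0$. The point $\phitan(b)$ is well defined and negative. Both $\sigma(b,\cdot)$ and $E(b,\cdot)$ are strictly decreasing on $(-\infty,\phitan(b)]$ and strictly increasing on $[\phitan(b),\infty)$. The function $E(b,\cdot)$ has exactly two zeros, $b$ and $\phidiss(b)$. On $(0,\infty)$, $\phitan$ is $C^1$ and decreasing, and $\phidiss$ is continuous.
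\end{lemma}
\begin{proof}
For $v\neq b$, differentiation gives
\[
\partial_v\sigma(b,v)=\frac{f(b|v)}{(b-v)^2},\qquad \partial_vE(b,v)=\eta(b|v)\,\partial_v\sigma(b,v).
\]
By convexity, $f(b|v)>0$ for $v\ge0$, $v\neq b$. For $v<0$ we have $\partial_vf(b|v)=-f''(v)(b-v)>0$. Moreover $\sigma(b,v)\to+\infty$ as $v\to-\infty$, so $f(b|\cdot)$ is negative somewhere. It therefore changes sign exactly once, at a simple zero $\phitan(b)<0$. This gives the monotonicity statements. At $v=\phitan(b)$ we have $\partial_bf(b|v)=f'(b)-f'(v)=\sigma(b,b)-\sigma(b,v)>0$, so $\phitan$ is $C^1$ and decreasing by the implicit function theorem.

Finally, $E(b,b)=0$. Also $E(b,v)\to+\infty$ as $v\to-\infty$, since $\eta(b|v)\ge\eta(b|0)>0$ for $v<0$. Hence there is exactly one more zero. It lies below $\phitan(b)$, so it is simple and depends continuously on $b$.
\end{proof}

\subsubsection{The relative entropy flux}
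Since $q(v;b)=\int_b^v(\eta'(z)-\eta'(b))f'(z)\diff z$, the number $g_b(v)$ is a mean of $f'$ over the interval between $b$ and $v$. Thus $g$ is jointly continuous, and $|g|\le\max_{\I}|f'|$ on $\I^2$. Integration by parts gives
\begin{equation}\label{area}
F_b(v,\lambda)=\eta(v|b)\bigl(g_b(v)-\lambda\bigr)=\int_b^v\eta''(z)\bigl[f(v)-f(z)-\lambda(v-z)\bigr]\diff z.
\end{equation}
For an admissible triple and any $b$, the definitions and \ref{A2} give
\begin{equation}\label{jump}
F_b(u_-,\lambda)=F_b(u_+,\lambda)-E(u_-,u_+)\ge F_b(u_+,\lambda).
\end{equation}
By \eqref{area}, \eqref{oleinik} and Lemma \ref{aux},
\[
F_R(u_L,f'(u_L))=\int_{u_R}^{u_L}\eta''(z)(u_L-z)\bigl(\sigma(u_L,z)-\sigma(u_L,u_L)\bigr)\diff z<0.
\]
So $g_R(u_L)<f'(u_L)$, and the choice \eqref{velocity} satisfies
\begin{equation}\label{beta}
\beta>0,\qquad g_R(u_L)<V(u_L)<f'(u_L).
\end{equation}

\subsubsection{The shift}
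\begin{lemma}[cf.\ \cite{Leger,LV}]\label{shift}
Let $V:\I\to\R$ be continuous. Let $u$ be an $\I$-valued weak solution with strong traces that is $\eta$- and $\eta_k$-entropic. For any $\overline t\geq0$ and $x_0\in\R$ there is a Lipschitz path $h$ with $h(\overline t)=x_0$ such that $(u_-,u_+,\dot h)$ is admissible for almost every $t\ge\overline t$.
\end{lemma}
\begin{proof}
Solve $\dot h_n=\int_0^1V(u(t,h_n+y/n))\diff y$ with $h_n(\overline t)=x_0$. The right side is bounded, measurable in $t$ and Lipschitz in $h_n$. Along a subsequence, $h_n\to h$ locally uniformly and $\dot h_n\to\dot h$ weakly-$*$ in $L^\infty$. For almost every $t$ we have $u(t,x)\to u_\pm(t)$ as $x\to h(t)\pm$. So the distance from $\dot h_n(t)$ to the interval with endpoints $V(u_\pm(t))$ tends to zero. By dominated convergence, the weak limit satisfies \ref{A1}.

Now test the equation and both entropy inequalities with $\theta(t)(1-n|x-h(t)|)^+$, where $0\le\theta\in C_c^\infty(\overline t,\infty)$, and let $n\to\infty$. For almost every $t$ we obtain
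\[
f(u_+)-f(u_-)=\dot h\,(u_+-u_-),\qquad q(u_+)-q(u_-)\le\dot h\,(\eta(u_+)-\eta(u_-)),
\]
together with the same inequality for $\eta_k$. The two displayed relations give \ref{A2}. When $u_+<k<u_-$, the inequality for $\eta_k$ reduces to $2(u_--k)(\dot h-\sigma(u_-,k))\le0$, which is \ref{A3}.
\end{proof}

\subsection{Proof of Theorem \ref{large}}
Take the path of Lemma \ref{shift} with the choice \eqref{velocity}. By Propositions \ref{left} and \ref{right}, \eqref{goal} holds almost everywhere as soon as $a_2/a_1\le c/C$. Thus $a^*=\min(\frac12,c/C)$ works on a whole compact subset of the locally compact space $\mathcal P$. Any smaller positive number works too, so patching these local constants with a partition of unity gives a continuous $a^*$. \qed

\subsection{Proof of Proposition \ref{left}}
If $\lambda\le V(u_-)$, then \eqref{area} gives $F_L(u_-,\lambda)\ge\beta\eta(u_-|u_L)$, which is enough. Otherwise \ref{A1} forces $u_-\neq u_+$ and $\lambda\le V(u_+)$. So $(u_-,u_+)$ belongs to the compact subset of $\I^2$ defined by \eqref{excluded} and
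\[
\sigma(u_-,u_+)\le V(u_+),\qquad E(u_-,u_+)\le0.
\]
By \eqref{jump} and \eqref{area},
\[
F_L(u_-,\lambda)\ge\beta\eta(u_+|u_L)-E(u_-,u_+).
\]
The right side is continuous and nonnegative on this compact set. At a zero we would have $u_+=u_L$ and $E(u_L,u_-)=-E(u_-,u_L)=0$, so $u_-\in\{u_L,\phidiss(u_L)\}$. The first value is impossible because $\sigma(u_L,u_L)>V(u_L)$ by \eqref{beta}, and the second is ruled out by \eqref{excluded}. Hence the right side has a positive minimum, which suffices since $|u_--u_L|\le2M$. All functions involved are jointly continuous in the parameters, so the same compactness argument applies when these range over a compact subset of $\mathcal P$. \qed

\subsection{Proof of Proposition \ref{right}}
Since $F_R(u_+,\lambda)$ is bounded on admissible triples, we may assume $|u_--u_L|\le\delta$ for a small fixed $\delta$. By \eqref{beta} we can choose $\delta$, uniformly on compact subsets of $\mathcal P$, so that
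\[
u_->\max(u_R,u_L/2),\qquad g_R(u_-)<V(u_-).
\]
If $u_+=u_-$, then $\lambda=V(u_-)$, and $F_R(u_+,\lambda)\le0$ by \eqref{area}.

Suppose $u_+\ne u_-$. Then $u_+<u_-$ by \ref{A2} and Lemma \ref{aux}. Put $s(z)=\sigma(u_-,z)$. This function has its minimum at $\phitan(u_-)$ and is $C^2$ away from $u_-$. Since $k=\phitan(u_L)$, Taylor's formula gives
\begin{equation}\label{quadratic}
s(k)-\min s\le C|\phitan(u_L)-\phitan(u_-)|^2\le C|u_--u_L|^2.
\end{equation}
The constants are locally uniform in the parameters because $u_L/2<u_-\le M$.

Let $J$ be the interval between $u_R$ and $u_+$. For $z\in J$ write $z_1=\min(z,u_+)$ and $z_2=\max(z,u_+)$. We have $\lambda=s(u_+)$ and $f(u_+)-\lambda u_+=f(u_-)-\lambda u_-$. So, whichever of $u_R$ and $u_+$ is larger, \eqref{area} becomes
\[
F_R(u_+,\lambda)=\int_J\eta''(z)(u_--z)\bigl(s(z_1)-s(z_2)\bigr)\diff z,
\]
and $u_--z>0$ on $J$. We claim that $s(z_1)\le\max(s(k),s(z_2))$. If $z_1\ge k$, this holds because $k\le z_1\le z_2$ and $s$ first decreases and then increases. If $z_1<k$, then $z_1=u_+$ since $u_R\ge k$, and the claim is \ref{A3}. Therefore $s(z_1)-s(z_2)\le s(k)-\min s$ throughout $J$, and \eqref{quadratic} finishes the proof. \qed

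\section{Dissipation rates for shocks in the convex region}\label{sec3}
\subsection{Preliminaries}\label{prelim3}
In the rest of the paper, $k=\phitan(\bl)$ and $\Lambda=1+\max_{\I}|f'|$. By a \emph{triangle} with apex $(t_0,x_0)$ we mean a set
\[
\Delta=\{(t,x):s\le t\le t_0,\ |x-x_0|\le\Lambda(t_0-t)\},\qquad 0\le s<t_0.
\]
Its \emph{base} is its side on $\{t=s\}$. We attach to it the function $\zeta=(\Lambda(t_0-t)-|x-x_0|)^+$. For any bounded functions $A,B$ with $|B|\le(\Lambda-1)A$,
\begin{equation}\label{cone}
\zeta_tA+\zeta_xB\le-A\,\ind_\Delta\qquad\text{a.e.\ in }\{t>s\}.
\end{equation}
This applies to $(A,B)=(\eta(u|b),q(u;b))$, since $q(v;b)=\int_b^v(\eta'(z)-\eta'(b))f'(z)\diff z$. Finally, set
\begin{equation}\label{D}
D(v,b)=(v-b)\,q(v;b)-(f(v)-f(b))\,\eta(v|b)=(v-b)E(b,v).
\end{equation}

\begin{lemma}\label{signs}
Every $u\in\wild$ satisfies $u\ge k$ almost everywhere. For $v\in[k,M]$ and $b\in[\bl,\bu]$,
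\[
D(v,b)\ge0,\qquad f(v|b)\ge c|v-b|^2.
\]
\end{lemma}
\begin{proof}
The function $A=(k-u)^+=\frac12(\eta_k(u)-(u-k))$ satisfies the entropy inequality with flux $B=(f(k)-f(u))\ind_{\{u<k\}}$, and it vanishes initially. If $k\le-M$ there is nothing to prove; otherwise $|B|\le(\Lambda-1)A$. Testing with $\zeta$ and using \eqref{cone} gives $\iint_\Delta A\le0$ for every triangle based on $\{t=0\}$. So $u\ge k$.

Since $\phitan(b)\le k$, Lemma \ref{aux} shows that $E(b,\cdot)$ and $\sigma(b,\cdot)$ are strictly increasing on $[k,M]$. Hence $D(v,b)\ge0$, and $f(v|b)=(v-b)(\sigma(b,v)-\sigma(b,b))>0$ for $v\ne b$. The quotient $f(v|b)/(v-b)^2$ extends continuously to the diagonal with value $f''(b)/2>0$, so it has a positive minimum.
\end{proof}

\subsection{Proof of Theorem \ref{small}}
For $v\neq b$ we compute
\[
\partial_bg_b(v)=\frac{\eta''(b)D(v,b)}{\eta(v|b)^2}.
\]
By Lemma \ref{signs} and the continuity of $g$, it follows that $g_R\le g_L$ on $[k,M]$. Take the path of Lemma \ref{shift} with $V=g_L$, so that $|\dot h|\le\max_{\I}|f'|$. For almost every $t$ we have $u_\pm\ge k$, and \ref{A1} gives
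\[
\min\bigl(g_R(u_-),g_R(u_+)\bigr)\le\dot h\le\max\bigl(g_L(u_-),g_L(u_+)\bigr).
\]
By \eqref{area}, $F_R(\cdot,\dot h)\le0$ at one of the two traces, and $F_L(\cdot,\dot h)\ge0$ at one of them. By \eqref{jump}, both functions are at least as large at $u_-$ as at $u_+$. Therefore
\[
F_R(u_+,\dot h)\le0\le F_L(u_-,\dot h),
\]
which gives \eqref{goal} for all $a_1,a_2>0$. \qed

\section{$L^2$-stability}\label{sec4}
\subsection{Outline of the proof of Theorem \ref{stability}}\label{outline4}
A bounded weak solution $w$ with initial value $w^0$ has a \emph{potential}: the Lipschitz function $W$ on $[0,\infty)\times\R$ with
\[
W_x=w,\qquad W_t=-f(w),\qquad W(0,x)=\int_0^xw^0(y)\diff y.
\]
Let $U$ be the potential of the Kru\v{z}kov solution $u$. We quote two classical facts. First, $u$ takes values in $[\bl,\bu]$ and belongs to $C([0,\infty);L^1_{\mathrm{loc}}(\R))$; see \cite{Kru} and \cite[Section 6.2]{Dafermos}. Second, for a $C^2$ flux $\bar f$ with $\inf\bar f''>0$ and Legendre transform $\bar f^*$, the potential of the Kru\v{z}kov solution is given by the Hopf--Lax formula $\min_y\{U(0,y)+t\bar f^*(\frac{x-y}{t})\}$; see \cite{Lax} and \cite[Section 11.4]{Dafermos}.

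By the first fact, the second applies to $u$ with any such $\bar f$ that equals $f$ on $[\bl,\bu]$. Substituting $y=x-t\bar f'(b)$, we find
\begin{equation}\label{hopflax}
U(t,x)=\min_{b\in[\bl,\bu]}\bigl\{U(0,x-tf'(b))+t\,(bf'(b)-f(b))\bigr\}.
\end{equation}
Indeed, the expression to be minimized over $b\in\R$ has derivative $t\bar f''(b)(b-u^0(y))$ almost everywhere, which is negative for $b<\bl$ and positive for $b>\bu$.

The key estimate is a maximum principle for the difference of potentials.

\begin{proposition}\label{comparison}
Let $w\in\wild$ have potential $W$. On any triangle $\Delta$ based on $\{t=0\}$, the maximum of $|W-U|$ is attained on the base.
\end{proposition}

This gives uniqueness at once. It also gives weak convergence of $u_n$, which the sign of $f(u_n|u)$ turns into strong convergence.

\subsection{Proof of Theorem \ref{stability}}
Let $U_n$ be the potential of $u_n$. Since $U_n(0,\cdot)\to U(0,\cdot)$ locally uniformly, Proposition \ref{comparison} shows that $U_n\to U$ locally uniformly on $[0,\infty)\times\R$. The gradients are bounded, so $u_n\to u$ and $f(u_n)\to f(u)$ weakly-$*$ in $L^\infty$. By Lemma \ref{signs},
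\[
c|u_n-u|^2\le f(u_n)-f(u)-f'(u)(u_n-u),
\]
and the right side tends weakly-$*$ to zero. Thus $u_n\to u$ in $L^2_{\mathrm{loc}}([0,\infty)\times\R)$.

It remains to make the convergence uniform in time. Fix $0\le\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[-R,R]$, and let
\[
e_n(t)=\int\chi\,\bigl(\eta(u_n)-\eta(u)\bigr)(t,x)\diff x,
\]
where $e_n(0)$ is computed from the initial data. Then $e_n(0)\to0$ and $e_n\to0$ in $L^1(0,T)$. For almost every $t\in(0,T)$, the entropy inequality gives
\[
\int\chi\,\eta(u_n(t))\diff x\le\int\chi\,\eta(u_n(s))\diff x+C(t-s)
\]
for $s=0$ and for almost every $s<t$. Since $u$ is continuous in time, $e_n(t)\le e_n(s)+\omega(t-s)$ with a modulus of continuity $\omega$ independent of $n$. Given $\tau>0$, take $s=0$ if $t\le\tau$, and average over $s\in(t-\tau,t)$ otherwise. We get
\[
\operatorname*{ess\,sup}_{(0,T)}e_n\le|e_n(0)|+\tau^{-1}\|e_n\|_{L^1(0,T)}+\omega(\tau).
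\]
Letting $n\to\infty$ and then $\tau\to0$ gives $\limsup_n\operatorname{ess\,sup}_{(0,T)}e_n\le0$. Finally, for almost every $t$,
\[
c\int_{-R}^R|u_n-u|^2\diff x\le\int\chi\,\eta(u_n|u)\diff x=e_n(t)-\int\chi\,\eta'(u)\,\partial_x(U_n-U)\diff x.
\]
The last integral tends to zero uniformly on $[0,T]$. If $\chi\eta'(u(t))$ is replaced by a fixed function in $C_c^1(\R)$, this follows by integration by parts. The general case follows by approximation, because $\{\chi\eta'(u(t)):0\le t\le T\}$ is compact in $L^1(\R)$ and $|\partial_x(U_n-U)|\le2M$. \qed

\subsection{Proof of Proposition \ref{comparison}}
We first compare $W$ with the potentials of constant states.

\begin{lemma}\label{planes}
Let $P(t,x)=p+bx-f(b)t$ with $p\in\R$ and $b\in[\bl,\bu]$. If $W\ge P$ on the base of a triangle $\Delta$, then $W\ge P$ on $\Delta$.
\end{lemma}
\begin{proof}
Let $Z=(P-W)^+$. Almost everywhere on $\{Z>0\}$ we have $Z_t=f(w)-f(b)$ and $Z_x=b-w$, while $\nabla Z=0$ almost everywhere else. By Lemma \ref{signs},
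\[
Z_t\,\eta(w|b)+Z_x\,q(w;b)=-D(w,b)\,\ind_{\{Z>0\}}\le0.
\]
The function $Z\zeta$ vanishes on $\partial\Delta$. Extended by zero outside $\Delta$, it is therefore a nonnegative Lipschitz test function for the entropy $\eta(\cdot|b)$, with no initial term. Using \eqref{cone},
\[
0\le\iint_\Delta\Bigl((Z\zeta)_t\,\eta(w|b)+(Z\zeta)_x\,q(w;b)\Bigr)\le-\iint_\Delta Z\,\eta(w|b).
\]
Hence $w=b$ almost everywhere on $\Delta\cap\{Z>0\}$, and so $\nabla Z=0$ almost everywhere on $\Delta$. Thus $Z$ is constant on $\Delta$, and it vanishes on the base.
\end{proof}

Now let $\Delta$ be based on $\{t=0\}$, and let $\mu$ be the maximum of $|W-U|$ on its base.

\medskip\noindent\textbf{Step 1: $W\le U+\mu$ on $\Delta$.}
For $b\in[\bl,\bu]$, Lemma \ref{signs} gives
\[
W_t+f'(b)W_x=bf'(b)-f(b)-f(w|b)\le bf'(b)-f(b)\qquad\text{a.e.}
\]
We can integrate this along almost every line of speed $f'(b)$, and the result extends to every such line by continuity:
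\[
W(t,x)\le W(0,x-tf'(b))+t\,(bf'(b)-f(b)).
\]
For $(t,x)\in\Delta$, the point $(0,x-tf'(b))$ lies on the base. Minimizing over $b$ and using \eqref{hopflax} proves the bound.

\medskip\noindent\textbf{Step 2: $W\ge U-\mu$ on $\Delta$.}
Let $\delta>0$, and let $\rho\ge0$ be a mollifier supported in $\{t<0\}$ within distance $\delta$ of the origin. Put $\Phi=U*\rho-\delta t$, which is smooth on $\{t\geq0\}$. Since $f$ is convex on $[\bl,\bu]$, Jensen's inequality gives
\begin{equation}\label{sub}
\Phi_x\in[\bl,\bu],\qquad \Phi_t+f(\Phi_x)\le-\delta.
\end{equation}
Suppose that $W-\Phi$ attains its minimum over $\Delta$ at a point $(t_1,x_1)$ with $t_1>0$, and set $b=\Phi_x(t_1,x_1)$. For $0<\tau<t_1$, the triangle with apex $(t_1,x_1)$ and base on $\{t=t_1-\tau\}$ lies in $\Delta$. On that base, minimality, Taylor's formula and \eqref{sub} give
\begin{align*}
W(t_1-\tau,x)&\ge W(t_1,x_1)+\Phi(t_1-\tau,x)-\Phi(t_1,x_1)\\
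&\ge W(t_1,x_1)+b(x-x_1)+f(b)\tau+\delta\tau-C\tau^2,
\end{align*}
with $C$ independent of $\tau$. The last line is the value on the base of
\[
P(t,x)=W(t_1,x_1)+b(x-x_1)-f(b)(t-t_1)+\delta\tau-C\tau^2.
\]
Lemma \ref{planes} yields $W(t_1,x_1)\ge P(t_1,x_1)$. This says $\delta\tau\le C\tau^2$, which is false for small $\tau$. So the minimum of $W-\Phi$ over $\Delta$ is attained on the base of $\Delta$. As $\delta\to0$ we have $\Phi\to U$ uniformly on $\Delta$, and the bound follows. \qed

\end{document}
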